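\documentclass[12pt]{amsproc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\def\cO{{\mathcal O}}
\def\cG{{\mathcal G}}
\def\cR{{\mathcal R}}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\WP{\mathbb{WP}}
\def\fp{{\mathfrak p}}
\def\ot{\otimes}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\wt}{wt}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\title{Smooth quantum orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum weighted projective spaces, lens spaces, weighted flag varieties and Eschenburg orbifolds are all quotients of a quantum homogeneous space $X_q$ of a compact semisimple Lie group by a closed subgroup $S$ of its symmetry torus. It is determined, in all Lie types and for all $q\in(0,1)$, when quantisation resolves the singularities of such an orbifold. The coordinate algebra of the quotient is homologically smooth if and only if the action of $S$ on $X_q$ is principal, and this happens if and only if $S$ acts freely on the one torus orbit formed by the classical points of $X_q$. Finite isotropy anywhere else is removed by quantisation. The main step is a proof that the coordinate algebra of $X_q$ has a unique maximal torus-invariant ideal.
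\end{abstract}
\maketitle

\section{Introduction}
The weighted projective space $\WP(l_0,\ldots,l_n)$ is the space of orbits of the circle acting on $S^{2n+1}\subset\CC^{n+1}$ by $z_i\mapsto u^{l_i}z_i$, where the $l_i$ are positive integers with greatest common divisor one. The $i$-th coordinate circle has a stabiliser of order $l_i$, so this orbifold has non-trivial isotropy unless all the weights equal one. Brzezi\'nski and Fairfax \cite{BF} defined its quantum version $\cO(\WP_q(l_0,\ldots,l_n))$ as the algebra of invariants of the same action on the quantum sphere of \cite{VS}.

It soon emerged that quantisation can remove singularities. The quantum teardrop $\cO(\WP_q(1,l))$ is homologically smooth \cite{Brz}. More generally, it is shown in \cite{BF2} that if $l_0=1$, then the weighted action on the quantum sphere is principal and the quotient is homologically smooth, whatever the other weights are. (In particular, the assertion of \cite[Theorem~3.2]{BF} that principality forces $l_0=l_1=1$ does not stand.) On the other hand $\cO(\WP_q(k,l))$ is a generalised Weyl algebra whose defining polynomial has a multiple root if $k>1$, and it then has infinite global dimension \cite{Bav}. Further principal actions on quantum lens spaces were found in \cite{DL,AKL}. These results rest on explicit generators and relations, and the introduction to \cite{BS} records both the phenomenon and the lack of a full picture.

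In this article we decide which singularities disappear, for torus quotients of all the standard quantum homogeneous spaces. Let $K$ be a compact, connected, simply connected semisimple Lie group with maximal torus $T$ and Weyl group $W$. Let $K_\Sigma$ be the semisimple subgroup given by a proper subset $\Sigma$ of the simple roots, and set $X=K/K_\Sigma$. The group $T\times T$ acts on $X$ by left and right translations, and we write $\TT$ for its quotient that acts effectively. The torus $\TT$ also acts on the coordinate algebra $\cO(X_q)$ of the quantum homogeneous space. For a closed subgroup $S\subseteq\TT$ and $w\in W$, let $S_w$ be the stabiliser in $S$ of the point $wK_\Sigma$. Classically, the action of $S$ is free precisely when \emph{all} the $S_w$ are trivial, and $X/S$ is an orbifold when they are all finite. After quantisation only the stabiliser $S_e$ of the base point matters.

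\begin{theorem}\label{thm.main}
Let $q\in(0,1)$ and let $S$ be a closed subgroup of $\TT$.

(i) $\cO(X_q)$ is a principal $\cO(S)$-comodule algebra if and only if all the $S_w$ are finite and $S_e$ is trivial.

(ii) If all the $S_w$ are finite, then the following are equivalent:
\begin{itemize}
\item[(a)] $S_e$ is trivial;
\item[(b)] $\cO(X_q)$ is a principal $\cO(S)$-comodule algebra;
\item[(c)] the algebra of invariants $\cO(X_q)^S$ is homologically smooth;
\item[(d)] $\cO(X_q)^S$ has finite global dimension.
\end{itemize}
\end{theorem}

The $\TT$-orbit of the base point is the set of characters of $\cO(X_q)$, that is, of classical points of $X_q$. Thus a quantum orbifold is smooth exactly when it has no isotropy at its classical points. The theorem applies to weighted projective and lens spaces in every dimension, to the weighted Grassmannians and flag varieties of \cite{CR}, and to biquotients of $K$ by tori, such as the Eschenburg orbifolds. In the smooth case the $K$-theory of the quantum quotient is the orbifold $K$-theory of $X/S$, which explains the groups $\ZZ^{l+1}$ found in \cite{BF}.

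The heart of the proof is Section~\ref{sec.ideals}, where we show that every proper $\TT$-invariant ideal of $\cO(X_q)$ vanishes on the classical points. For $\Sigma=\emptyset$ this follows from the description of invariant prime ideals by Hodges and Levasseur \cite{HL} and Joseph \cite{Jos}. For closed ideals of the $C^*$-algebra it follows from the classification of irreducible $*$-representations \cite{Soi,NT}. Smoothness is sensitive to all modules, unitary or not, and we know of no description of the invariant primes for general $\Sigma$. We give a direct argument instead. The use of extremal matrix coefficients as normal elements is taken from \cite{Soi,Jos}. Section~\ref{sec.princ} deals with principality. In Section~\ref{sec.smooth} smoothness is derived from principality by the descent argument of \cite{Kra,Brz,BF2}, and the converse is proven by a Hilbert series computation of the kind used in invariant theory (compare \cite{KKZ}). Examples and $K$-theory are discussed in Section~\ref{sec.ex}.

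Throughout, $q\in(0,1)$, and algebras are complex and unital. An algebra $B$ is \emph{homologically smooth} if it has a finite resolution by finitely generated projective $B\ot B^{\rm op}$-modules.

\section{Coordinate algebras of quantum orbifolds}\label{sec.alg}
Let $P$ and $Q$ be the weight and root lattices of $K$, let $Q^+$ be the monoid generated by the simple roots $\alpha_i$, and let $\varpi_i$ be the fundamental weights. Write $\rho=\sum_i\varpi_i$, and let $(\ ,\ )$ be the invariant inner product for which short roots have square length two. We use the conventions of \cite{Jan} for the quantised enveloping algebra $U=U^-U^0U^+$, so that
$$
\Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(F_i)=F_i\ot K_i^{-1}+1\ot F_i .
$$
The Hopf $*$-algebra $\cO(K_q)$ consists of the matrix coefficients $c_{f,v}:x\mapsto f(xv)$ of finite dimensional $U$-modules $V$ of type 1. We say that $f\in V^*$ has weight $\eta$ if it vanishes on all weight spaces other than $V_\eta$. If moreover $v\in V_\zeta$, then $c_{f,v}$ is \emph{homogeneous of biweight} $\wt c_{f,v}=(\eta,\zeta)$. This grading encodes the action of $T\times T$, and the involution reverses biweights. Put
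$$
\<(\eta,\zeta),(\eta',\zeta')\>=(\eta,\eta')-(\zeta,\zeta').
$$

The algebra $A:=\cO(X_q)$ is spanned by those $c_{f,v}$ for which $v$ is annihilated by $E_i$, $F_i$ and $K_i-1$ for all $\alpha_i\in\Sigma$. The weights $\zeta$ of such $v$ lie in the lattice $P_\Sigma$ generated by the $\varpi_i$ with $\alpha_i\notin\Sigma$; let $P_\Sigma^+$ be its set of dominant elements. The biweights occurring in $A$ are the same as in the classical case, and they generate the character group of $\TT$. A subspace is \emph{invariant} if it is spanned by homogeneous elements.

For $\lambda\in P_\Sigma^+$ choose an orthonormal basis $e_0,e_1,\ldots$ of the simple module $V(\lambda)$, with $e_i$ of weight $\mu_i$ and $\mu_0=\lambda$. Let $u_{ij}$ be the corresponding matrix coefficients. We call the elements $c_i:=u_{i0}\in A$ the \emph{$\lambda$-coordinates}. They have biweights $\omega_i=(\mu_i,\lambda)$, and their span is denoted by $A^+_\lambda$. We write $c^\lambda$ for $c_0$. The following facts are standard.

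\begin{lemma}\label{lem.rel}
(i) The $\lambda$-coordinates satisfy
\begin{equation}\label{sphere}
\sum_i c_i^*c_i=1,\qquad \sum_i q^{(2\rho,\lambda-\mu_i)}c_ic_i^*=1 .
\end{equation}

(ii) If $y=c_{f,v}$ has biweight $\theta=(\eta,\zeta)$, then
\begin{equation}\label{comm}
y\,c_i=q^{-\<\theta,\omega_i\>}c_i\,y+\sum_{\mu_j<\mu_i}c_j\,c_{f_{ij},v},
\end{equation}
for some $f_{ij}$ of weight $\eta+\mu_i-\mu_j$.

(iii) $A^+_\lambda A^+_{\lambda'}=A^+_{\lambda+\lambda'}$, $c^\lambda c^{\lambda'}=c^{\lambda+\lambda'}$, and $A=\sum_{\lambda,\lambda'\in P_\Sigma^+}A^+_\lambda(A^+_{\lambda'})^*$.
\end{lemma}
\begin{proof}
(i) The antipode sends $u_{0i}$ to $c_i^*$, and its inverse sends $u_{0i}$ to $q^{(2\rho,\lambda-\mu_i)}c_i^*$. Apply the antipode axioms to $u_{00}$.

(ii) The braiding $V(\lambda)\ot V\to V\ot V(\lambda)$ is the flip, followed by multiplication by $q^{-(\mu,\mu')}$ on a tensor of weight vectors of weights $\mu,\mu'$, followed by an element of $1+\sum_{\gamma>0}U^-_{-\gamma}\ot U^+_\gamma$; see \cite[Chapter~7]{Jan}. It sends $e_0\ot v$ to $q^{-(\lambda,\zeta)}v\ot e_0$. Formula \eqref{comm} expresses its $U$-linearity on this vector.

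(iii) The first two equalities hold because $e_0\ot e_0$ generates a copy of $V(\lambda+\lambda')$. The third is Stokman's theorem \cite{Sto} that the coordinates and their adjoints generate $A$, together with the braiding, which allows one to reorder them.
\end{proof}

Restriction to $U^0$ maps $A$ onto the group algebra $\CC[P_\Sigma]$. It sends $c^\lambda$ to the group element $\lambda$ and all other coordinates to zero. We denote its kernel by $J$. The algebra $A/J$ is the coordinate algebra of the $\TT$-orbit $T/(T\cap K_\Sigma)$ of the base point.

Fix a closed subgroup $S\subseteq\TT$ with character group $\Gamma$. Restricting biweights to $S$ gives a grading $A=\bigoplus_{\gamma\in\Gamma}A_\gamma$, whose degree is denoted by $\deg$. The coordinate algebra of the quotient is
$$
B:=\cO(X_q)^S=A_0 .
$$
Let $\Gamma_w\subseteq\Gamma$ consist of the restrictions of the biweights $(w\lambda,\lambda)$, $\lambda\in P_\Sigma$. The pair $(t_1,t_2)$ fixes $wK_\Sigma$ exactly when $w^{-1}t_1w\,t_2\in T\cap K_\Sigma$. Hence
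\begin{equation}\label{stab}
\Gamma/\Gamma_w \ \mbox{ is the character group of } S_w .
\end{equation}
If $(t_1,t_2)$ fixes any point of $X$, then $t_1$ is conjugate to an element of $K_\Sigma t_2^{-1}$, hence to an element of $(T\cap K_\Sigma)t_2^{-1}$, and so $(t_1,t_2)$ fixes some $wK_\Sigma$. This is why the $S_w$ detect whether the classical action is free or has finite stabilisers.

Finally, fix a linear functional $h$ on $P\ot\RR$ that is positive on the simple roots and injective on $P$.

\begin{definition}
Let $I$ be a proper invariant ideal of $A$. A \emph{lowest $\lambda$-coordinate for $I$} is a $\lambda$-coordinate $c_k\notin I$ with $h(\mu_k)$ as small as possible.
\end{definition}

Lowest coordinates exist by \eqref{sphere}. If $c_k$ is lowest for $I$ and $c_l$ is lowest for $I^*$, then \eqref{comm} and its adjoint give, for all homogeneous $y\in A$,
\begin{equation}\label{normal}
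c_k\,y\equiv q^{\<\omega_k,\wt y\>}y\,c_k,\qquad c_l^*\,y\equiv q^{\<\omega_l,\wt y\>}y\,c_l^* \pmod I .
\end{equation}
So $c_k$ and $c_l^*$ are normal modulo $I$. If $c_k^2\notin I$, then the choice $y=c_k$ shows that $(\mu_k,\mu_k)=(\lambda,\lambda)$. In that case $\mu_k\in W\lambda$, and $\mu_k$ has multiplicity one.

\section{Invariant ideals and classical points}\label{sec.ideals}
In this section $\lambda\in P_\Sigma^+$ is non-zero and $I$ is a proper invariant ideal of $A$. We show that the lowest coordinates cannot be invertible modulo $I$ unless they are also the highest ones.

\begin{proposition}\label{prop.nil}
Let $R$ be the subalgebra of $A/I$ generated by the $\lambda$-coordinates. If a lowest coordinate $c_k$ is invertible in $A/I$, then the $c_i$, $i\neq k$, generate a nilpotent ideal of $R$.
\end{proposition}
\begin{proof}
The algebra $R$ is graded by $P\times\ZZ\lambda$. The relations \eqref{comm} among its generators are triangular, so it is Noetherian \cite[Proposition~I.8.17]{BG}. Its minimal primes are therefore graded and have nilpotent intersection. As $\mu_k$ has multiplicity one, it suffices to show that each minimal prime $\fp$ contains all the $c_i$ with $h(\mu_i)>h(\mu_k)$.

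Suppose that it does not, and put $D=R/\fp$. Choose a coordinate $t$ which is non-zero in $D$ and whose biweight $\tau=(\nu,\lambda)$ has $h(\nu)$ maximal. Then $h(\nu)>h(\mu_k)$. Formula \eqref{comm} with $y=t$ gives
\begin{equation}\label{top}
t\,r=q^{-\<\tau,\wt r\>}r\,t\qquad\mbox{for homogeneous } r\in D .
\end{equation}
Being normal in a prime ring, $t$ is not a zero divisor. In particular $\<\tau,\tau\>=0$.

For $\theta\in P\times\ZZ\lambda$, let $Ry_\theta$ be the graded $R$-bimodule that is free as a left module on a symbol $y_\theta$ of biweight $\theta$, with $y_\theta r=q^{-\<\theta,\wt r\>}ry_\theta$. Define $Dy_\theta$ in the same way. Say that a graded $R$-bimodule \emph{involves} $\theta$ if it has a graded subquotient isomorphic to a non-zero graded sub-bimodule of $Dy_\theta$. If a bimodule involves $\theta$, then so does one of the factors of any finite graded filtration of it: take the first non-zero term of the filtration induced on the subquotient.

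\underline{Step 1}: \emph{If a graded sub-bimodule of $Dy_{\theta'}$ involves $\theta$, then $\theta-\theta'\in\ZZ\tau$.}

The quotient of a sub-bimodule of $Dy_{\theta'}$ by a non-zero sub-bimodule is killed by a non-zero ideal of $D$, whereas non-zero ideals of the prime ring $D$ are faithful modules. So there is a graded embedding $\phi$ of a non-zero sub-bimodule of $Dy_\theta$ into $Dy_{\theta'}$. Let $\phi(ay_\theta)=by_{\theta'}$ with $a,b\in D$ non-zero and homogeneous. Put $\vartheta=\theta-\theta'=\wt b-\wt a$ and $\kappa(x)=q^{-\<\vartheta,\wt x\>}$. Applying $\phi$ to $(ay_\theta)sa=q^{-\<\theta,\wt(sa)\>}as(ay_\theta)$ we obtain
\begin{equation}\label{inner}
bsa=\kappa(s)\kappa(a)\,asb\qquad\mbox{for all homogeneous } s\in D .
\end{equation}
Choose homogeneous $s_1,s_2$ with $as_1bs_2b\neq0$. The product $bs_1bs_2a$ can be reordered by using \eqref{inner} once, with $s=s_1bs_2$, or twice, with $s=s_2$ and $s=s_1$. Comparing the results gives $\kappa(b)=\kappa(a)$, that is $\<\vartheta,\vartheta\>=0$.

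Next choose $s$ with $asb\neq0$. Using \eqref{top} and \eqref{inner} in the two possible orders, we find that $btsa$ is equal to both
$$
q^{\<\tau,\wt b\>}\kappa(s)\kappa(a)\,tasb\qquad\mbox{and}\qquad q^{\<\tau,\wt a\>}\kappa(t)\kappa(s)\kappa(a)\,tasb .
$$
Hence $q^{\<\tau,\vartheta\>}=q^{-\<\vartheta,\tau\>}$, so $\<\vartheta,\tau\>=0$. If $m\lambda$ is the second component of $\vartheta$, then $\vartheta-m\tau$ is isotropic and has zero second component. It is therefore zero.

\underline{Step 2}: \emph{$R$ involves only finitely many $\theta$ modulo $\ZZ\tau$.}

Suppose that $R$ involves $\theta_1,\ldots,\theta_n$, pairwise distinct modulo $\ZZ\tau$. We build inductively a filtration of $R$ by graded ideals that has, for each $j$, a non-zero sub-bimodule of $Dy_{\theta_j}$ among its factors. Indeed, $\theta_j$ is involved in a factor of the filtration built so far. By Step 1 this is not one of the $j-1$ distinguished factors, so it can be refined.

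Goldie's reduced rank is finite and additive on finitely generated left $R$-modules \cite[Chapter~11]{GW}. It is positive on non-zero ideals of $D$, because $\fp$ is a minimal prime. Thus $n$ is at most the reduced rank of $R$.

\underline{Step 3}: \emph{$R$ involves infinitely many $\theta$ modulo $\ZZ\tau$.}

Let $m\geq1$. Choose a lift $c_{f,v}\in A$ of $c_k^{-m}$, of biweight $-m\omega_k$. The elements $c_{f',v}$, with $f'$ of weight in $-m\mu_k+Q^+$, span a finite dimensional space. Choose a homogeneous basis $y_1,y_2,\ldots$ of it, of biweights
$$
\theta_j=-m\omega_k+(\gamma_j,0),\qquad \gamma_j\in Q^+,
$$
ordered so that $h(\gamma_j)$ is non-increasing. By \eqref{comm} the subspaces $N_j=Ry_1+\cdots+Ry_j$ of $A/I$ are graded bimodules, and $N_j/N_{j-1}$ is a quotient of $Ry_{\theta_j}$. The largest $N_j$ contains $c_k^mc_k^{-m}=1$, hence contains $R$, hence involves $0$. So some $Ry_{\theta_j}$ involves $0$. Tensoring with the invertible bimodule $Ry_{-\theta_j}$ we see that $R$ involves $-\theta_j$. Now
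$$
-\theta_j-m\tau=(m(\mu_k-\nu)-\gamma_j,\,0),
$$
and the value of $h$ on the first component is at most $-m(h(\nu)-h(\mu_k))$. Letting $m\to\infty$ we get infinitely many classes modulo $\ZZ\tau$.

Steps 2 and 3 contradict each other, which proves the proposition.
\end{proof}

\begin{proposition}\label{prop.top}
Let $c_k$ and $c_l$ be lowest $\lambda$-coordinates for $I$ and $I^*$, respectively. If $c_k$ and $c_l^*$ are invertible in $A/I$, then $c_k=c_l=c^\lambda$.
\end{proposition}
\begin{proof}
We work in $A/I$. By Proposition~\ref{prop.nil}, applied to $I$ and to $I^*$, all sufficiently long products of the $c_i$, $i\neq k$, vanish, and so do all sufficiently long products of the $c_i^*$, $i\neq l$.

Choose $x\neq0$ in $A/I$ with $c_ix=0$ for all $i\neq k$, and put $a=c_k^*c_k$. The first of equations \eqref{sphere} gives $ax=x$. By \eqref{normal} the elements $c_k$ and $c_k^*$ commute, so $c_k^*$ is not nilpotent, and $l=k$. Both formulae in \eqref{normal} now apply with $\omega_k$, and they give
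$$
a\,c_i^*=q^{2((\lambda,\lambda)-(\mu_k,\mu_i))}c_i^*\,a .
$$
These exponents are non-negative. Multiply $x$ by a longest product of the $c_i^*$, $i\neq k$, that does not kill it. The result $x'\neq0$ is killed by all these $c_i^*$, and $ax'=\kappa x'$ with $0<\kappa\leq1$. The second of equations \eqref{sphere} gives $q^{(2\rho,\lambda-\mu_k)}\kappa=1$. Since $q<1$, this forces $\mu_k=\lambda$.
\end{proof}

\begin{theorem}\label{thm.max}
Every proper invariant ideal of $\cO(X_q)$ is contained in $J$. In particular, the characters of $\cO(X_q)$ are the points of $T/(T\cap K_\Sigma)$.
\end{theorem}
\begin{proof}
Let $I$ be maximal among the proper invariant ideals. Non-zero homogeneous normal elements of $A/I$ are then invertible. By Proposition~\ref{prop.top}, for every $\lambda$ the ideal $I$ contains $c_i$ and $c_i^*$ for all $i\neq0$. By Lemma~\ref{lem.rel}, $A/I$ is then spanned by the products $c^\lambda(c^{\lambda'})^{-1}$. These are invertible, and there is one of them for each biweight $(\zeta,\zeta)$, $\zeta\in P_\Sigma$. Since $J$ contains the same $c_i$ and $c_i^*$, it follows that $I=J$.

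The homogeneous elements killed by a character span an invariant ideal, modulo which all non-zero homogeneous elements are invertible. This ideal is maximal, hence equal to $J$.
\end{proof}

\section{Quantum orbifolds and quantum principal bundles}\label{sec.princ}
Recall that a comodule algebra is \emph{principal} if the canonical Hopf-Galois map is bijective and there exists a strong connection; see \cite[Definition~3.1]{BF}. For the group algebra $\cO(S)=\CC[\Gamma]$ this means that $A$ is \emph{strongly graded}:
$$
1\in A_{-\gamma}A_\gamma\qquad\mbox{for all }\gamma\in\Gamma .
$$
In this section we prove Theorem~\ref{thm.main}(i). Graded modules are $\Gamma$-graded left modules, and the support of such a module $M$ is the set of $\gamma$ with $M_\gamma\neq0$.

\begin{lemma}\label{lem.almost}
Suppose that all the $S_w$ are finite. Then $\Gamma$ has a torsion-free subgroup $\Gamma'\subseteq\Gamma_e$ of finite index such that $1\in A_{-\gamma}A_\gamma$ for all $\gamma\in\Gamma'$.
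\end{lemma}
\begin{proof}
By \eqref{stab} we can choose a torsion-free subgroup $\Gamma'$ of finite index that is contained in all the $\Gamma_w$. If $1\notin A_{-\gamma}A_\gamma$, then $A/AA_\gamma$ has a graded-simple quotient $M$ with $M_0\neq0$ and $M_\gamma=0$. So it suffices to show that the support of any graded-simple module $M$ is stable under some $\Gamma_w$.

Let $I$ be the span of the homogeneous elements that annihilate $M$; it is a proper invariant ideal. Let $c$ be a lowest $\lambda$-coordinate for $I$, of biweight $(\mu(\lambda),\lambda)$. By \eqref{normal} the kernel and the image of $c$ on $M$ are graded submodules, so $c$ acts bijectively. Hence the support of $M$ is stable under $\pm\deg c$, and $\mu(\lambda)\in W\lambda$.

A product of two lowest coordinates also acts bijectively, so $A^+_\lambda A^+_{\lambda'}=A^+_{\lambda+\lambda'}$ implies $\mu(\lambda+\lambda')=\mu(\lambda)+\mu(\lambda')$. Put $\lambda_0=\sum_{\alpha_i\notin\Sigma}\varpi_i$ and write $\mu(\lambda_0)=w\lambda_0$. The inequalities $w^{-1}\mu(\varpi_i)\leq\varpi_i$ add up to an equality, so $\mu(\varpi_i)=w\varpi_i$ for all $\alpha_i\notin\Sigma$. The degrees of the lowest coordinates therefore generate $\Gamma_w$.
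\end{proof}

\begin{theorem}\label{thm.free}
If all the $S_w$ are finite and $S_e$ is trivial, then $A$ is strongly graded.
\end{theorem}
\begin{proof}
Otherwise there is a non-zero graded module $M$ with $M_\gamma=0$ for some $\gamma$. By Lemma~\ref{lem.almost} its support is stable under $\Gamma'$. Regarded as graded by the finite group $\bar\Gamma=\Gamma/\Gamma'$, the module $M$ therefore still has a zero component. From now on degrees are taken in $\bar\Gamma$.

Consider families $(I_\delta)_{\delta\in\bar\Gamma}$ of invariant left ideals of $A$ such that
\begin{equation}\label{system}
I_{\delta+\deg a}\,a\subseteq I_\delta\qquad\mbox{for all homogeneous }a\in A,
\end{equation}
and such that some, but not all, of the $I_\delta$ are equal to $A$. One such family is given by the spans of the homogeneous elements that kill the $M_\delta$. As $\bar\Gamma$ is finite, Zorn's lemma provides a maximal family. Its intersection $I=\bigcap_\delta I_\delta$ is a proper invariant two-sided ideal.

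Let $c\notin I$ be a homogeneous element that commutes modulo $I$, up to non-zero scalars, with all homogeneous elements. The family $(I_\delta+Ac)$ satisfies \eqref{system} and is strictly larger than $(I_\delta)$. Hence $I_\delta+Ac=A$ for every $\delta$. Choose $y_\delta\in A$, of biweight $-\wt c$, with $1-y_\delta c\in I_\delta$. Each $I_\delta$ is a left ideal that is stable under right multiplication by elements of biweight zero. Consequently,
$$
\prod_\delta(1-y_\delta c)\in I,
$$
with the factors in any order. Thus $1\in Ac+I=cA+I$, and $c$ is invertible modulo $I$.

This applies to both elements in \eqref{normal}. By Proposition~\ref{prop.top}, $c^\lambda$ is invertible modulo $I$ for every $\lambda\in P_\Sigma^+$. If $I_\delta=A$, then \eqref{system} shows that $I_{\delta-\deg c^\lambda}$ contains $Ac^\lambda+I=A$. Since $S_e$ is trivial, the degrees of the $c^\lambda$ generate the finite group $\bar\Gamma$, by \eqref{stab}. So all the $I_\delta$ equal $A$, a contradiction.
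\end{proof}

\begin{proposition}\label{prop.nec}
If $A$ is strongly graded, then $S_e$ is trivial and all the $S_w$ are finite.
\end{proposition}
\begin{proof}
The quotient $A/J$ is strongly graded and its degrees lie in $\Gamma_e$. So $\Gamma_e=\Gamma$, and $S_e$ is trivial.

For the second assertion we use Soibelman's tensor product modules \cite{Soi}, allowing non-unitary factors. Call an $\cO(K_q)$-module $N=\bigoplus_{\beta\in Q}N_\beta$ \emph{$w$-graded} if elements of biweight $(\eta,\zeta)$ map $N_\beta$ to $N_{\beta+\eta-w\zeta}$. If $N$ is $w$-graded and $N'$ is $w'$-graded, then $N\ot N'$ is $ww'$-graded, with $N_\beta\ot N'_{\beta'}$ placed in degree $\beta+w\beta'$.

The algebra $\cO(SU_q(2))$ is generated by its two coordinates $c_0,c_1$ and their adjoints. It has two modules with bases $v_n$, $n\geq0$, where $v_{-1}=0$, given by
\begin{gather*}
c_0v_n=v_{n-1},\quad c_0^*v_n=(1-q^{2n+2})v_{n+1},\quad c_1v_n=c_1^*v_n=q^nv_n,\\
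c_0^*v_n=v_{n-1},\quad c_0v_n=(1-q^{-2n-2})v_{n+1},\quad c_1v_n=c_1^*v_n=q^{-n-1}v_n .
\end{gather*}
Pull them back along the restriction of $\cO(K_q)$ to the quantum $SU(2)$ of a simple root $\alpha_i$, with the appropriate power of $q$. They become $s_i$-graded modules, where $s_i$ is the simple reflection, with $v_n$ in degree $-n\alpha_i$ and $n\alpha_i$, respectively. Now let $w=s_{i_1}\cdots s_{i_r}$ and $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$. For any choice of signs $\epsilon_j$, a tensor product of such modules is a $w$-graded module $N$ with $N_0\neq0$ and with degrees in $\sum_j\NN\epsilon_j\beta_j$.

Suppose that $S_w$ is infinite. Differentiating along a non-trivial one-parameter subgroup of $S_w$ gives a non-zero homomorphism $d:\Gamma\to\RR$. On biweights it has the form $d(\eta,\zeta)=\eta(H_1)+\zeta(H_2)$, and it vanishes on $(w\zeta,\zeta)$ for $\zeta\in P_\Sigma$. Hence $d(\eta,\zeta)=(\eta-w\zeta)(H_1)$. Choose the signs so that $\epsilon_j\beta_j(H_1)\geq0$ for all $j$. If $d(\gamma)<0$, then $A_\gamma N_0=0$, and so $1\notin A_{-\gamma}A_\gamma$.
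\end{proof}

Theorem~\ref{thm.free} and Proposition~\ref{prop.nec} prove part (i) of Theorem~\ref{thm.main}, and with it the equivalence of (a) and (b) in part (ii).

\section{Smoothness of quantum orbifolds}\label{sec.smooth}
We use the following known facts about $H=\cO(K_q)$. It is Noetherian and has finite global dimension \cite{BG2} (see also \cite{GZ}). It is a principal comodule algebra over $A$ for the cosemisimple Hopf algebra of the quantum subgroup $K_\Sigma$; see \cite{MS,BH}. In particular $H$ is projective as a left and as a right $A$-module, and $A$ is an $A$-bimodule direct summand of $H$. It follows that $A$ is Noetherian.

\begin{proposition}\label{prop.smooth}
If $A$ is strongly graded, then $B$ is homologically smooth.
\end{proposition}
\begin{proof}
Each $A_\gamma$ is an invertible $B$-bimodule. So $H$ is projective over $B$ on both sides and contains $B$ as a bimodule direct summand. The same then holds for the inclusion of $B^e=B\ot B^{\rm op}$ in $H^e=H\ot H^{\rm op}$. The antipode identifies $H^e$ with $\cO((K\times K)_q)$, which is Noetherian of finite global dimension. Every $B^e$-module $M$ is a direct summand of $H^e\ot_{B^e}M$, and projective $H^e$-modules are projective over $B^e$. Hence $B^e$ has finite global dimension, and it is Noetherian as a direct summand subring of $H^e$.
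\end{proof}

Homological smoothness implies finite global dimension, so it remains to prove that (d) implies (a). For this we describe $A$ near its classical points. Put
$$
\lambda_0=\sum_{\alpha_i\notin\Sigma}\varpi_i,\qquad c=c^{\lambda_0} .
$$
Let $\Phi$ be the set of positive roots outside the span of $\Sigma$. For $\alpha\in\Phi$ the number $d_\alpha=(\lambda_0,\alpha)$ is a positive integer.

\begin{lemma}\label{lem.cell}
The powers of $c$ form an Ore set of regular elements of $A$. The localisation $\cG=A[c^{-1}]$ has an $\NN$-grading, called the \emph{depth}, which is compatible with biweights and for which the $c^\lambda$ have depth zero. Moreover $\cG=\cR\ot\CC[P_\Sigma]$ as a graded space, where $\CC[P_\Sigma]$ is generated by the $(c^\lambda)^{\pm1}$ and $\cR$ is spanned by the elements with biweights of the form $(\eta,0)$. If $\cR_{\eta,d}$ is the part of biweight $(\eta,0)$ and depth $d$, then
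\begin{equation}\label{char}
\sum_{\eta,d}\dim\cR_{\eta,d}\;e^\eta t^d=\prod_{\alpha\in\Phi}\frac1{(1-e^{\alpha}t^{d_\alpha})(1-e^{-\alpha}t^{d_\alpha})} .
\end{equation}
\end{lemma}
\begin{proof}
We use the quantum Gauss decomposition; compare \cite[Chapter~9]{Jos}. Let $r_\mp:H\to H_\mp$ be the restriction maps onto the algebras of functions on $U^-U^0$ and $U^0U^+$. The algebra map
$$
\varphi=(r_-\ot r_+)\circ\Delta:H\to H_-\ot H_+
$$
is injective, since $U=U^-U^0U^+$. The algebra $H_-$ is graded by $\gamma^-=\zeta-\eta\in Q^+$, and $H_+$ is graded by $\gamma^+=\eta-\zeta\in Q^+$, where $(\eta,\zeta)$ is the biweight. Define the depth on $H_-\ot H_+$ to be $(\lambda_0,\gamma^-+\gamma^+)$.

Let $k_\mu\in H_\mp$ be the invertible element that is the character of $U^-U^0$ or $U^0U^+$ of weight $\mu$. Then $\varphi(c^\lambda)=k_\lambda\ot k_\lambda$. The formulae for the coproduct of $U$ show that conjugation by $k_\lambda$ multiplies the $\gamma^\mp$-component of $H_\mp$ by $q^{(\lambda,\gamma^\mp)}$. Hence conjugation by $\varphi(c)$ acts on depth $d$ as $q^d$.

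Identify $A$ with $\varphi(A)$, and let $\cG$ be generated by $A$ and $c^{-1}$. It is stable under conjugation by $c$, so it is graded by depth. Since this conjugation is locally finite, for $y\in A$ the element $cyc^{-1}$ is a linear combination of the $c^{-n}yc^n$, $n\geq0$, and similarly with the sides exchanged. So every element of $\cG$ is both of the form $c^{-n}y$ and of the form $y'c^{-n}$ with $y,y'\in A$; that is, $\cG=A[c^{-1}]$. Each $c^\lambda$ divides a power of $c$, so it is invertible in $\cG$, and $\cG=\cR\ot\CC[P_\Sigma]$.

It remains to compute the character. Call the non-zero component of least depth of an element its \emph{leading term}. Let $c_i$ be a $\lambda$-coordinate and $c'_j$ a $\lambda'$-coordinate, of weights $\mu_i$ and $\mu'_j$. Then
$$
\varphi(c_i)=r_-(c_i)\ot k_\lambda,\qquad \varphi(c_j'^*)=k_{-\mu'_j}\ot r_+(c_j'^*)+\cdots,
$$
where in each omitted term both $\gamma^-$ and $\gamma^+$ are increased by a non-zero element of $Q^+$. The maps $r_-$ and $r_+$ are injective on $A^+_\lambda$ and $(A^+_{\lambda'})^*$, respectively. By triangularity in $\gamma^+$, the products $c_ic_j'^*$ therefore have linearly independent leading terms, of depths $(\lambda_0,\lambda-\mu_i)+(\lambda_0,\lambda'-\mu'_j)$.

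Fix $\zeta\in P_\Sigma$. By Lemma~\ref{lem.rel}(iii) and the second of equations \eqref{sphere}, the part of $A$ with second weight $\zeta$ is the increasing union of the spaces $A^+_{\zeta+n\lambda_0}(A^+_{n\lambda_0})^*$ for large $n$. In any bounded range of depths, the character of $V(\zeta+n\lambda_0)$ agrees for large $n$ with that of the parabolic Verma module, $e^{\zeta+n\lambda_0}\prod_{\alpha\in\Phi}(1-e^{-\alpha})^{-1}$. Hence the space $L_\zeta$ spanned by the leading terms of elements of this part of $A$ has character $e^\zeta$ times the right hand side of \eqref{char}.

Multiplication by $c$ embeds $L_\zeta$ in $L_{\zeta+\lambda_0}$, and by counting dimensions it is bijective. A homogeneous element of $\cR$ of pure depth is $c^{-n}y$, where $y\in A$ is its own leading term. So it lies in $c^{-n}L_{n\lambda_0}=L_0$. Thus $\cR=L_0$.
\end{proof}

\begin{theorem}\label{thm.sing}
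If all the $S_w$ are finite and $B$ has finite global dimension, then $S_e$ is trivial.
\end{theorem}
\begin{proof}
We first pass from $S$ to a finite group. Let $\Gamma'$ be as in Lemma~\ref{lem.almost}, and let $F\subseteq S$ be its annihilator. This is a finite group containing $S_e$, and $A^F=\bigoplus_{\gamma\in\Gamma'}A_\gamma$ is strongly graded by $\Gamma'\cong\ZZ^r$, with degree zero part $B$.

If $C$ is a strongly $\ZZ$-graded algebra and $M$ is a $C$-module, then $C\ot_{C_0}M\cong M[z,z^{-1}]$, and multiplication by $z-1$ on this module is injective with cokernel $M$. So the global dimension of $C$ exceeds that of $C_0$ by at most one. Applying this $r$ times we see that $A^F$ has finite global dimension. The same is true of $\cG^F$, which is the localisation of $A^F$ at the powers of $c^{|F|}$.

For a character $\chi$ of $F$, let $\cG_\chi$ be the corresponding component of $\cG$. As $\cG$ is Noetherian, so is $\cG^F$, and $\cG_\chi$ is a finitely generated $\cG^F$-module. Grade these modules by depth and by second weight. By \eqref{char} the depth zero part $Z$ of $\cG^F$ is the group algebra of a sublattice of $P_\Sigma$, so all its graded modules are free. Consequently $\cG_\chi$ has a minimal graded free resolution over $\cG^F$. This resolution is finite, and its generators have non-negative depths. If $h_\chi(t)$ is the generating series of the ranks over $Z$ of the depth components of $\cG_\chi$, it follows that
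\begin{equation}\label{poly}
h_\chi(t)=p_\chi(t)\,h_1(t)\qquad\mbox{for some } p_\chi\in\ZZ[t],
\end{equation}
where $1$ is the trivial character.

The characters of $F$ that occur in $\CC[P_\Sigma]$ are exactly those trivial on $S_e$. So $h_\chi$ is the Hilbert series of the component of $\cR$ on which $S_e$ acts by $\chi$. Writing $\alpha(g)$ for the value at $g$ of the biweight $(\alpha,0)$, we get from \eqref{char}
$$
h_\chi(t)=\frac1{|S_e|}\sum_{g\in S_e}\chi(g)^{-1}\prod_{\alpha\in\Phi}\frac1{(1-\alpha(g)t^{d_\alpha})(1-\alpha(g)^{-1}t^{d_\alpha})} .
$$
Replacing $t$ by $t^{-1}$ multiplies each summand by $t^{2\sum d_\alpha}$. This factor does not depend on $\chi$, so \eqref{poly} gives $p_\chi(t^{-1})=p_\chi(t)$. Hence the polynomial $p_\chi$ is constant.

If $\chi$ is non-trivial on $S_e$, then $h_\chi(0)=0$ while $h_1(0)=1$. Thus $p_\chi=0$ and $\cG_\chi=0$. This shows that $S_e$ acts trivially on $\cG$, hence on $A$. Since $\TT$ acts effectively, $S_e$ is trivial.
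\end{proof}

This completes the proof of Theorem~\ref{thm.main}. The finiteness assumption in part (ii) cannot be dropped. If the circle acts on $\cO(SU_q(2))$ with weight one on $c_0$ and weight zero on $c_1$, then the action is not principal, but its invariants form the polynomial algebra $\CC[c_1,c_1^*]$. We do not treat smoothness in the presence of infinite stabilisers.

\section{Examples and their $K$-theory}\label{sec.ex}
Take $K=SU(n+1)$ and let $\Sigma$ consist of all simple roots but the first. Then $X=S^{2n+1}$, the generators $z_0,\ldots,z_n$ of the quantum sphere used in \cite{BF} are rescaled $\varpi_1$-coordinates with $z_0=c_0$, and $\TT$ is the torus that rotates them independently. The groups $S_w$ are the stabilisers of the coordinate circles.

\begin{corollary}\label{cor.wp}
(i) Let $l_0,\ldots,l_n$ be positive with greatest common divisor one. Then $\cO(\WP_q(l_0,\ldots,l_n))$ is homologically smooth if and only if the weighted circle action is principal, if and only if $l_0=1$.

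(ii) Let $\gcd(N,l_0,\ldots,l_n)=1$. The coordinate algebra of the quantum lens space $L_q(N;l_0,\ldots,l_n)$ is homologically smooth if and only if the weighted action of $\ZZ_N$ is principal, if and only if $\gcd(N,l_0)=1$.

In all other cases these algebras have infinite global dimension.
\end{corollary}

The sufficiency of $l_0=1$ in (i) is the result of \cite{BF2} mentioned in the introduction. Two further families are as follows.

For $K=SU(n)$, with only the $k$-th simple root omitted from $\Sigma$, the space $X$ is the set of unit vectors in the Pl\"ucker cone over the Grassmannian. Let a circle in $\TT$ act on the Pl\"ucker coordinates with positive weights whose greatest common divisor is one. The quotient is a weighted Grassmannian \cite{CR}, and the orders of the $S_w$ are these weights. Its quantum version is smooth precisely when the coordinate $p_{1\ldots k}$ has weight one.

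For $K=SU(3)$ and $\Sigma=\emptyset$, suppose that
$$
g\mapsto{\rm diag}(u^{a_1},u^{a_2},u^{a_3})\,g\,{\rm diag}(u^{b_1},u^{b_2},u^{b_3})^{-1},\qquad \textstyle\sum a_i=\sum b_i,
$$
is an effective circle action and that $a$ is not a permutation of $b$. The quotient is an Eschenburg orbifold. The classical action is free only if $\gcd(a_1-b_{\sigma(1)},a_2-b_{\sigma(2)})=1$ for all six permutations $\sigma$. The quantum orbifold is smooth precisely when this holds for the identity permutation.

In general, left translation by $w^{-1}$ is a diffeomorphism of $X$ which carries $S$ to another subgroup of $\TT$, whose stabiliser at the base point is isomorphic to $S_w$. So the orbifold $X/S$ has a smooth quantisation as soon as one of the groups $S_w$ is trivial.

The isotropy removed by quantisation remains visible in $K$-theory. Let $C(X_q)$ be the $C^*$-completion of $\cO(X_q)$. For simple $K$, Yamashita \cite{Yam}, extending \cite{NT}, proved that the evaluation maps of the continuous field $(C(X_p))_{p\in[q,1]}$ are $KK$-equivalences, equivariantly for the translations by the maximal torus.

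\begin{corollary}\label{cor.k}
Let $K$ be simple, let all the $S_w$ be finite, and suppose that $\cO(X_q)^S$ is homologically smooth. Then
$$
K_*\big(C(X_q)^S\big)\cong K^*_S(X),
$$
the orbifold $K$-theory of $X/S$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm.main} the algebra $\cO(X_q)$ is strongly graded. So the action of $S$ on $C(X_q)$ is saturated, and $C(X_q)^S$ is Morita equivalent to $C(X_q)\rtimes S$. By the Green-Julg theorem its $K$-theory is $K_*^S(C(X_q))$. The evaluation maps identify this group with $K_*^S(C(X))=K^*_S(X)$.
\end{proof}

For the weighted circle action on $S^{2n+1}$, the group $K^0_S(X)=\ZZ[u,u^{-1}]/\prod_i(1-u^{l_i})$ is free of rank $\sum_il_i$. For the teardrop this rank is $l+1$, as computed in \cite{BF}. For $\WP_q(k,l)$ with $k>1$ the rank found there is still $l+1$ rather than $k+l$. The missing classes belong to the singular point that quantisation does not resolve.

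\end{document}
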